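\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for $-\Delta v=v^p|\nabla v|^q$ in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorems of Ma and Wu \cite{MW} for $-\Delta v=v^p|\nabla v|^q$ in $\mathbb R^n$, valid in the optimal range later reached by Wu, Yan and Zhu \cite{WYZ}. It applies the maximum principle to one explicit auxiliary function.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns positive $C^2$ solutions of
\begin{equation}\label{eq}
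-\Delta v=v^p|\nabla v|^q\quad\text{in }\mathbb R^n,
\end{equation}
where $0\le q<2$ and $p+q>1$. Such solutions are superharmonic, hence constant if $n\le2$, so we assume $n\ge3$.

For $q=0$, Gidas and Spruck \cite{GS} showed by integral estimates that there is no positive solution when $1<p<\frac{n+2}{n-2}$. Chen and Li \cite{CL} gave a proof by moving planes, and Lu \cite{Lu1} and W.~Wu \cite{W} gave proofs by the pointwise Bernstein method. For $p=0$ and $q>1$, the Liouville property is due to Lions \cite{Li}.

The general equation was studied by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV}. They proved the Liouville property in part of the $(p,q)$-plane and settled the radial problem.

\begin{theorem}[Theorem D in \cite{BGV}]\label{radial}
Let $p\ge0$. Equation \eqref{eq} has no nonconstant radial positive solution exactly when $q\ge1$, or $q<1$ and
\begin{equation}\label{sub}
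(n-2)p+(n-1)q<n+\frac{2-q}{1-q}.
\end{equation}
\end{theorem}

Ma and Wu removed the symmetry assumption for small $q$ and enlarged the Liouville region of \cite{BGV} for larger $q$. Their proof integrates a differential identity with several parameters. Write
\[
\mathbb H(p,q)=p^2+\Big[\frac{n-1}{n-2}q-\frac{n^2-3}{(n-2)^2}\Big]p+\frac{1-(n-1)q}{(n-2)^2}.
\]

\begin{theorem}[Theorems 1.3 and 1.4 in \cite{MW}]\label{mawu}
Let $p\ge0$ and $p+q>1$. Every positive solution of \eqref{eq} is constant in each of the following cases:
\begin{itemize}
\item[(i)] $0\le q\le\frac1{n-1}$ and \eqref{sub} holds;
\item[(ii)] $\frac1{n-1}<q<2$ and $\mathbb H(p,q)<0$, with $q<1$ if $n=3$.
\end{itemize}
\end{theorem}

Pointwise methods then went further. Lu \cite{Lu2} reached the threshold \eqref{sub} for $q\le1-\frac1{\sqrt{n-1}}$; see also Liang and Zhang \cite{LZ}. Finally, T.~Wu, Yan and Zhu \cite{WYZ} obtained the whole range for $q>0$, and did so for the $m$-Laplacian. Our aim is a simpler proof of Theorem \ref{mawu}. The argument gives the optimal statement at no extra cost.

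\begin{theorem}\label{main}
Let $n\ge3$, $0\le q<2$ and $p+q>1$. If $q<1$, assume also \eqref{sub}. Then every positive solution of \eqref{eq} is constant.
\end{theorem}

For $q=0$ this means that there is no positive solution. Theorem \ref{main} contains Theorem \ref{mawu} because of the following observation.

\begin{lemma}\label{compare}
If $p\ge0$, $p+q>1$, $\frac1{n-1}<q<1$ and $\mathbb H(p,q)<0$, then \eqref{sub} holds.
\end{lemma}

The closest earlier work is \cite{WYZ}, and the outline of our proof is the same as theirs. One multiplies the gradient of a negative power of $v$ by a bounded function of the scale invariant quantity $v^{p+1}|\nabla v|^{q-2}$. The maximum principle then reduces the theorem to an inequality in one variable, and the bound $v\ge c|x|^{2-n}$ controls the behavior at infinity.

The difficulty is to solve that inequality. In \cite[Section 3]{WYZ} this is done in stages, none of which disappears for the Laplacian. A rational function is deformed using two small parameters. Positivity is proved by a change of variables and a compactness argument with three cases. The function is then truncated, and the power of $v$ is perturbed. Small values of $p+q$ are treated separately.

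Two ideas replace this construction by the few lines of Lemma \ref{choice}.
\begin{itemize}
\item We take as unknown the slope $a$ of the level curves of the auxiliary function in the $(\log u,\log|\nabla u|)$-plane, where $u$ is the negative power of $v$. The inequality becomes polynomial in $a$ and linear in $a'$. A linear function times a slowly varying cut-off solves it.
\item We write $v=u^{2-d}$ with a real number $d>n$. For $q<1$, $d$ is the dimension in which $(p,q)$ is critical. The gap $\frac1{n-1}-\frac1{d-1}$ gives a positive term that absorbs the errors from the cut-off, so no limiting argument is needed for the construction.
\end{itemize}
Comparison with a model equation carrying a real dimension parameter is familiar from the gradient estimates of Kr\"oger \cite{K} and Bakry and Qian \cite{BQ}. None of the results above is used in the proof. We need only interior Schauder regularity and the maximum principle.

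Section \ref{sec2} derives the differential inequality, and Section \ref{sec3} chooses the auxiliary function. Section \ref{sec4} turns the inequality into a gradient estimate. The theorems and Lemma \ref{compare} are proved in Section \ref{sec5}.

\section{Differential inequality}\label{sec2}

Assume the hypotheses of Theorem \ref{main} and put $\mu=2-q\in(0,2]$. The number
\[
k=(d-2)p+(d-1)q-d
\]
is an affine function of $d$ with slope $p+q-1>0$. If $q<1$, then \eqref{sub} says that $k<\frac{2-q}{1-q}$ at $d=n$, and we fix the $d>n$ for which $k=\frac{2-q}{1-q}$. If $q\ge1$, we fix any $d>n$ for which $k>1$. In both cases
\begin{equation}\label{dk}
d>n,\qquad k>1,\qquad (1-q)(k-1)\le1.
\end{equation}

Define $u>0$ by $v=u^{2-d}$, and let $\Gamma=\{\nabla u\ne0\}$. On this open set the right side of \eqref{eq} is a smooth function of $(v,\nabla v)$, so $u$ is smooth there. Since
\[
-\Delta v=(d-2)u^{1-d}\Big(\Delta u-(d-1)\frac{|\nabla u|^2}{u}\Big),
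\]
equation \eqref{eq} takes the following form on $\Gamma$:
\begin{equation}\label{equ}
\Delta u=(d-1+t)\frac{|\nabla u|^2}{u},\qquad t:=(d-2)^{q-1}u^{-k}|\nabla u|^{-\mu}.
\end{equation}

Let $s:[0,\infty)\to[0,1)$ be a smooth function with compact support, to be chosen in Section \ref{sec3}. Define the functions of $t$
\[
a=ts(t),\qquad b=d-1+t-a,\qquad \omega=1+\frac{\mu a}{k},\qquad
g=\int_0^t\frac{s(\xi)\,d\xi}{k+\mu a(\xi)}.
\]
Then $a,a',ta',\omega$ and $g$ are bounded, with $\omega\ge1$ and $g\ge0$. On $\Gamma$ we set
\[
\Phi=\log|\nabla u|+g(t),\qquad X=\frac{|\nabla u|}{u}.
\]
Subscripts denote partial derivatives in $x$. The letters $c,C$ denote positive constants that depend only on $n,p,q,d$ and the function $s$.

\begin{lemma}\label{bochner}
On $\Gamma$ we have
\[
\omega\Delta\Phi\ge K(t)X^2-C(1+t)X|\nabla\Phi|-C|\nabla\Phi|^2,
\]
where
\begin{equation}\label{K}
K=\frac{b^2}{n-1}+(a-1)b-(k+\mu a)\,tb'.
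\end{equation}
\end{lemma}

\begin{proof}
Let $z=\log|\nabla u|$. By \eqref{equ}, $\nabla t=-t(k\nabla\log u+\mu\nabla z)$. Together with $tg'=a/(k\omega)$, this gives
\begin{equation}\label{grad}
\omega\nabla\Phi=\nabla z-a\nabla\log u,\qquad
\nabla t=-t\big[(k+\mu a)\nabla\log u+\mu\omega\nabla\Phi\big].
\end{equation}
We take the divergence of the first identity at a point of $\Gamma$, in coordinates for which $\nabla u=|\nabla u|e_1$ at that point. Bochner's formula and the Cauchy--Schwarz inequality give
\begin{align*}
|\nabla u|^2\Delta z
&=\sum_{i,j}u_{ij}^2-2\sum_iu_{1i}^2+|\nabla u|(\Delta u)_1\\
&\ge\frac{(\Delta u-u_{11})^2}{n-1}-u_{11}^2+|\nabla u|(\Delta u)_1 .
\end{align*}
Here $u_{11}=|\nabla u|z_1$. Since $a+b=d-1+t$, equation \eqref{equ} and its derivative read
\[
\Delta u=|\nabla u|(a+b)X,\qquad
(\Delta u)_1=|\nabla u|X\big[(a+b)(2z_1-X)+t_1\big].
\]
Therefore
\begin{gather*}
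\Delta z\ge\frac{\big((a+b)X-z_1\big)^2}{n-1}-z_1^2+(a+b)X(2z_1-X)+Xt_1,\\
\diver(a\nabla\log u)=a(a+b-1)X^2+a'Xt_1 .
\end{gather*}
Put $E=\omega\Phi_1$. By \eqref{grad}, $z_1=aX+E$ and $t_1=-t[(k+\mu a)X+\mu E]$. Subtracting and using $1-a'=b'$, we obtain
\begin{align*}
\diver(\omega\nabla\Phi)
&\ge\frac{(bX-E)^2}{n-1}-(aX+E)^2+(a+b)X\big[(2a-1)X+2E\big]\\
&\qquad-a(a+b-1)X^2-tb'X\big[(k+\mu a)X+\mu E\big]\\
&=KX^2+\Big(\frac{2(n-2)}{n-1}\,b-\mu tb'\Big)XE-\frac{n-2}{n-1}E^2 .
\end{align*}
The lemma follows, because $|E|\le C|\nabla\Phi|$, $|b|+t|b'|\le C(1+t)$ and, by \eqref{grad}, $|\nabla\omega|=\frac\mu k|a'||\nabla t|\le C(X+|\nabla\Phi|)$.
\end{proof}

\section{Conditions}\label{sec3}

The only condition we need on $s$ is the following lower bound for $K$.

\begin{lemma}\label{choice}
The function $s$ can be chosen so that $K(t)\ge c(1+t)^2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
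Let $\varepsilon=\frac1{n-1}-\frac1{d-1}>0$. Since $a=st$ and $b=d-1+(1-s)t$, we have
\[
\frac{b^2}{d-1}+(a-1)b=bt\Big(\frac{1-s}{d-1}+s\Big),\qquad b'=1-s-ts'.
\]
Thus \eqref{K} becomes
\begin{equation}\label{four}
\begin{aligned}
K=\varepsilon b^2&+\big[(d+k-2)s-(k-1)\big]t\\
&+(1-s)\Big[\frac{1-s}{d-1}-(1-q)s\Big]t^2+(k+\mu st)\,t^2s'.
\end{aligned}
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and let $M=\max|\chi'|$. For $0<\delta\le1$ take
\[
s(t)=S\,\chi(\delta\log t),\qquad s(0)=S:=\frac{k-1}{d+k-2}\in(0,1).
\]
Then $0\le s\le S$ and $|ts'|\le M\delta$. We estimate the four terms of \eqref{four}.
\begin{itemize}
\item The first term is at least $\varepsilon(1-S)^2(1+t)^2$.
\item The third term is nonnegative. This is clear if $q\ge1$. If $q<1$, its bracket decreases in $s$, and at $s=S$ it equals $\frac{1-(1-q)(k-1)}{d+k-2}$, which is nonnegative by \eqref{dk}.
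\item The second and fourth terms vanish for $t\le e^{1/\delta}$, where $s\equiv S$. For larger $t$ we have $t\ge1/\delta\ge1$, so they are at least $-k\delta t^2$ and $-(k+2)M\delta t^2$, respectively.
\end{itemize}
Hence $K\ge\big[\varepsilon(1-S)^2-(k+(k+2)M)\delta\big](1+t)^2$, and it suffices to take $\delta$ small.
\end{proof}

Fix this $s$. Lemmas \ref{bochner} and \ref{choice}, Young's inequality and the bounds $1\le\omega\le C$ give
\begin{equation}\label{key}
\Delta\Phi\ge c\,\frac{|\nabla u|^2}{u^2}-C|\nabla\Phi|^2\quad\text{on }\Gamma.
\end{equation}

\begin{remark}
For $q<1$ we have $S=\frac1{d-(d-1)q}$, which is the parameter $S$ of \cite{MW} with $d$ in place of $n$. The choice $s\equiv S$ would give the classical type of $P$-function $e^{\mu\Phi}=|\nabla u|^{\mu}+Cu^{-k}$, which does not vanish at the critical points of $u$. The cut-off makes $e^\Phi$ comparable to $|\nabla u|$.
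\end{remark}

\section{Maximum principle}\label{sec4}

\begin{lemma}\label{estimate}
For every $R>0$ we have $|\nabla u(0)|\le CR^{-1}\max_{\overline{B_R}}u$.
\end{lemma}

\begin{proof}
We may assume $0\in\Gamma$. Let $F=e^\Phi$ on $\Gamma$ and $F=0$ elsewhere. Since $g$ is nonnegative and bounded,
\[
|\nabla u|\le F\le C|\nabla u|,
\]
so $F$ is continuous on $\mathbb R^n$. Let $\eta=1-|x|^2/R^2$. The maximum of $\eta F$ over $\overline{B_R}$ is positive, so it is attained at some $x_0\in B_R\cap\Gamma$. At $x_0$,
\[
|\nabla\Phi|=|\nabla\log\eta|\le\frac2{R\eta},\qquad
\Delta\Phi\le-\Delta\log\eta\le\frac{2n+4}{R^2\eta^2}.
\]
By \eqref{key}, $\eta|\nabla u|\le Cu/R$ at $x_0$. Therefore
\[
|\nabla u(0)|\le F(0)\le(\eta F)(x_0)\le C(\eta|\nabla u|)(x_0)\le\frac{C\,u(x_0)}{R}.\qedhere
\]
\end{proof}

\section{Proof of theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_0=\min_{\overline{B_1}}v>0$. As $v$ is positive and superharmonic, the maximum principle gives $v\ge c_0(|x|^{2-n}-L^{2-n})$ for $1\le|x|\le L$. Letting $L\to\infty$, we get $v\ge c_0R^{2-n}$ on $\overline{B_R}$ for all $R\ge1$. By Lemma \ref{estimate} and $d>n$,
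\[
|\nabla u(0)|\le C\,c_0^{-\frac1{d-2}}R^{\frac{n-2}{d-2}-1}\longrightarrow0\quad\text{as }R\to\infty.
\]
The equation is translation invariant, so $\nabla u\equiv0$ and $v$ is constant.
\end{proof}

\begin{remark}
The conclusion also holds for $0\le q<2$ and $p+q\le1$. In that case every $d>n$ gives $k<0$. Take $s\equiv0$, so that $a=g=0$ and $\omega=1$. The proof of Lemma \ref{bochner} is unchanged, \eqref{four} gives $K\ge\varepsilon(d-1+t)^2$, and the rest follows as before.
\end{remark}

\begin{proof}[Proof of Lemma \ref{compare}]
Comparing the coefficients of $p^2$, $p$ and $1$ shows that
\begin{align*}
(n-2)^2\,\mathbb H(p,q)={}&(n-2)p\Big[(n-2)p+(n-1)q-n-\frac{2-q}{1-q}\Big]\\
&+\frac{\big((n-1)q-1\big)(p+q-1)}{1-q}.
\end{align*}
The last term is positive and $p\ge0$. So $\mathbb H(p,q)<0$ forces the expression in square brackets to be negative, which is \eqref{sub}.
\end{proof}

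\begin{proof}[Proof of Theorem \ref{mawu}]
In case (i), and in case (ii) with $q\ge1$, Theorem \ref{main} applies directly. In case (ii) with $q<1$, it applies by Lemma \ref{compare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} D.~Bakry and Z.~Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, \emph{Adv. Math.} 155 (2000), 98--153.

\bibitem{BGV} M.-F.~Bidaut-V\'eron, M.~Garc\'ia-Huidobro and L.~V\'eron, Estimates of solutions of elliptic equations with a source reaction term involving the product of the function and its gradient, \emph{Duke Math. J.} 168 (2019), 1487--1537.

\bibitem{CL} W.~Chen and C.~Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{GS} B.~Gidas and J.~Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981), 525--598.

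\bibitem{K} P.~Kr\"oger, On the spectral gap for compact manifolds, \emph{J. Differential Geom.} 36 (1992), 315--330.

\bibitem{LZ} W.~Liang and Z.~Zhang, Liouville-type theorems and universal estimates for semilinear elliptic equations involving the product of the function and its gradient, arXiv:2609.17149.

\bibitem{Li} P.-L.~Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985), 234--254.

\bibitem{Lu1} Z.~Lu, Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited, arXiv:2308.14026.

\bibitem{Lu2} Z.~Lu, Global and local properties of solutions of elliptic equations with a nonlinear term involving the product of the function and its gradient, arXiv:2602.19999.

\bibitem{MW} X.-N.~Ma and W.~Wu, Liouville theorem for elliptic equations with a source reaction term involving the product of the function and its gradient in $\mathbb R^n$, arXiv:2311.04652.

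\bibitem{WYZ} T.~Wu, J.~Yan and H.~Zhu, The $m$-Laplace equation with a gradient term I: Liouville theorem in the second subcritical case, arXiv:2609.30006.

\bibitem{W} W.~Wu, Liouville theorem for one kind of elliptic equations on complete Riemannian manifold, arXiv:2311.01063.

\end{thebibliography}

\end{document}
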